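\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of global Calder\'on--Zygmund estimates]{A short proof of the global Calder\'on--Zygmund estimates for fractional Laplacian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Byun, Kim and Kumar on the sharp integrability of $u/d^s$, where $u$ solves a fractional Laplacian type equation whose kernel coefficient has small mean oscillation and $d$ is the distance to the boundary. One energy comparison with an explicit barrier and one telescoping sum bound $u$ pointwise by a weighted Riesz potential, and the theorem follows by integration. The proof uses no higher integrability, no covering or compactness argument, and no boundary regularity theory for the fractional Laplacian. Combined with that theory, the same sum also yields their estimates for Dini and H\"older continuous coefficients.
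\end{abstract}

\maketitle

\section{Introduction}
This paper concerns weak solutions of the localized Dirichlet problem
\begin{equation}\label{eq.main}
\left\{
\begin{alignedat}{2}
\mathcal{L}_Au&=f&&\qquad\text{in }\Omega\cap B_1,\\
u&=0&&\qquad\text{in }B_1\setminus\Omega,
\end{alignedat}\right.
\qquad
\mathcal{L}_Au(x)=2\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}A(x,y)\,dy.
\end{equation}
Here $n\ge2$, $s\in(0,1)$, and $\Omega$ is a $C^{1,\alpha}$ domain with $\alpha\in(0,s)$. The kernel coefficient $A$ is a measurable function such that, for some $\Lambda\ge1$,
\begin{equation}\label{cond.kernel}
\Lambda^{-1}\le A(x,y)=A(y,x)\le\Lambda\qquad\text{for all }x,y\in\R^n.
\end{equation}
We write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

For local equations in divergence form with small BMO coefficients, $L^p$ bounds for the gradient can be obtained by the level set method of Caffarelli and Peral \cite{CP98}; see \cite{BW04} for the boundary case. For \eqref{eq.main}, the quotient $u/d^s$ plays the part of the normal derivative. Its study goes back to Ros-Oton and Serra \cite{RS14,RS17} and Grubb \cite{Gru15}, and H\"older continuous coefficients were treated by Kim and Weidner \cite{KW24}. For constant or H\"older coefficients the Green function is bounded by $c\,d^s(x)|x-y|^{s-n}$, see \cite{CS98,KW24}, so that $L^p$ bounds for $u/d^s$ reduce to the Hardy--Littlewood--Sobolev inequality. No such bound is available for discontinuous coefficients.

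Byun, Kim and Kumar \cite{BKK24} showed that the sharp $L^p$ estimate nevertheless holds when $A$ has small mean oscillation. Their proof combines a nonlocal Gehring lemma up to the boundary, a fractional Hardy inequality, the boundary theory of $(-\Delta)^s$, and a Vitali covering argument for level sets of maximal functions. The later work \cite{BKS25}, on the fractional $p$-Laplacian without coefficients in Reifenberg flat domains, also relies on the level set method, together with compactness. Our purpose is to prove the theorem of \cite{BKK24} without any of these tools.

We first fix the function spaces. For a bounded symmetric function $a$ and an open set $D$, let
\[
\cE_a(g,\psi;D)=\int_D\int_D\frac{(g(x)-g(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}a(x,y)\,dx\,dy,
\qquad [g]_D^2=\cE_1(g,g;D).
\]
We omit $D$ when $D=\R^n$. The space $X_0(D)$ consists of the functions in $W^{s,2}(\R^n)$ that vanish a.e.\ outside $D$. We also set
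\[
\|g\|_{L^1_{2s}(\R^n)}=\int_{\R^n}\frac{|g(y)|}{(1+|y|)^{n+2s}}\,dy,\qquad 2_*=\frac{2n}{n+2s},\qquad 2^*=\frac{2n}{n-2s}.
\]

\begin{definition}
Let $f\in L^{2_*}(\Omega\cap B_1)$. A function $u\in W^{s,2}(B_1)\cap L^1_{2s}(\R^n)$ is a weak solution of \eqref{eq.main} if $u=0$ a.e.\ in $B_1\setminus\Omega$ and $\cE_A(u,\psi)=\int f\psi$ for every $\psi\in X_0(\Omega\cap B_1)$ with compact support in $B_1$.
\end{definition}

This class contains all weak solutions in the sense of \cite{BKK24}.

\begin{definition}
The coefficient $A$ is $(\delta,\rho_0)$-vanishing in $B_1\times B_1$ if
\[
\fint_{B\times B}|A-(A)_{B\times B}|\,dx\,dy\le\delta
\]
for every ball $B\subset B_1$ of radius at most $\rho_0$, where $(A)_{B\times B}$ is the mean of $A$ over $B\times B$.
\end{definition}

The main result is the following statement, which is \cite[Theorem 1.4]{BKK24}.

\begin{theorem}\label{thm.vmo}
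Let $q\in[2_*,n/s)$. There is $\delta=\delta(n,s,\Lambda,q)>0$ with the following property. If $A$ is $(\delta,\rho_0)$-vanishing in $B_1\times B_1$ for some $\rho_0>0$, then every weak solution of \eqref{eq.main} satisfies
\[
\|u/d^s\|_{L^{\frac{nq}{n-sq}}(\Omega\cap B_{1/2})}\le c\left(\|u\|_{L^1_{2s}(\R^n)}+\|f\|_{L^q(\Omega\cap B_1)}\right)
\]
with $c=c(n,s,\Lambda,q,\rho_0,\Omega)$.
\end{theorem}

\begin{remark}
The constant $c$ depends on the regularity of $\partial\Omega$, as it does in the proofs of \cite{BKK24}, while $\delta$ does not. Our proof of Theorem \ref{thm.vmo} uses only that $\partial\Omega$ is $C^1$.
\end{remark}

The method also gives the three theorems of \cite{BKK24} on continuous coefficients. Recall that $A$ is Dini continuous in $B_1\times B_1$ if it has there a non-decreasing modulus of continuity $\omega$, with respect to the distance $\max\{|x_1-x_2|,|y_1-y_2|\}$, such that $\int_0^1\omega(t)\,dt/t<\infty$.

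\begin{theorem}\label{thm.cont}
Let $u$ be a weak solution of \eqref{eq.main}. The estimate
\[
\|u/d^s\|_{Y(\Omega\cap B_{1/2})}\le c\left(\|u\|_{L^1_{2s}(\R^n)}+\|f\|_{Z(\Omega\cap B_1)}\right)
\]
holds in each of the following cases.
\begin{itemize}
\item[(i)] $A$ is Dini continuous in $B_1\times B_1$, $Z=L^{n/s,1}$ and $Y=L^\infty$.
\item[(ii)] $[A]_{C^\alpha(B_1\times B_1)}\le K$, $\sigma\in(0,\alpha)$, $q\in[2_*,\frac n{s-\sigma})$, $Z=L^q$ and $Y=W^{\sigma,\frac{nq}{n-(s-\sigma)q}}$.
\item[(iii)] $[A]_{C^\alpha(B_1\times B_1)}\le K$, $\sigma\in(0,\alpha)$, $Z=L^{\frac n{s-\sigma},\infty}$ and $Y=C^\sigma$.
\end{itemize}
The constant $c$ depends only on $n,s,\Lambda,\alpha,\Omega$ and on those of $\omega,K,\sigma,q$ that occur.
\end{theorem}

\begin{remark}
In \cite{BKK24}, $C^s$ regularity of $u$ is deduced from (i) and known interior estimates, and variants for other classes of kernels are discussed. We do not revisit these complements.
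\end{remark}

We now describe the proof of Theorem \ref{thm.vmo}. The point is that the sharp exponent does not require the sharp boundary decay. For any $\gamma\in(0,s)$ and $\delta$ small, we prove
\begin{equation}\label{eq.pointwise}
|u(x)|\le c\,d^\gamma(x)\left(\|u\|_{L^1_{2s}(\R^n)}+I_{2s-\gamma}|f|(x)\right),
\qquad I_\beta g(x)=\int_{\R^n}\frac{g(y)}{|x-y|^{n-\beta}}\,dy,
\end{equation}
for a.e.\ $x\in\Omega\cap B_{1/2}$, where $f$ is extended by zero. Compared with $\gamma=s$, this loses a factor $d^{s-\gamma}$ and gains $s-\gamma$ in the order of the potential. By Adams' trace inequality, the two effects cancel exactly in $L^p$ when $(s-\gamma)p<1$. A telescoping sum reduces \eqref{eq.pointwise} to the case $f=0$. In that case we compare the solution with one explicit barrier and freeze the coefficient \emph{on the barrier} instead of on the solution. Since the barrier is a fixed function, the error is small by absolute continuity of the integral. This is what removes the Gehring lemma.

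Several of these ideas come from earlier work. In the local theory, Shen \cite{She05} derived $L^p$ estimates from almost optimal boundary decay and the integrability of small negative powers of $d$. For nonlocal equations, almost sharp Green function bounds are used in periodic homogenization by Kim, Nowak and Weidner \cite{KNW26}. Ma and Yang \cite{MY26} obtain $L^p$ bounds for $u/d^s$ from estimates of the Green kernel of $(-\Delta)^s$ in Lipschitz domains. Prade \cite{Pra25} proves $C^{s-\varepsilon}$ regularity for translation invariant operators by iterating a barrier, and our barrier is that of \cite{RS14}. The telescoping sum follows X.-J.~Wang's proof of the Schauder estimates \cite{Wan06}, and interior potential estimates are due to Kuusi, Mingione and Sire \cite{KMS15}.

Section \ref{sec.pre} contains notation, two classical inequalities and the telescoping lemma. Section \ref{sec.comp} contains two comparison estimates. Theorem \ref{thm.vmo} is proved in Section \ref{sec.disc} and Theorem \ref{thm.cont} in Section \ref{sec.cont}. The appendix recalls the proofs of the two classical inequalities.

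\section{Preliminaries}\label{sec.pre}
The letter $c$ denotes a constant that may change from line to line. We use the Sobolev inequality $\|g\|_{L^{2^*}(\R^n)}\le c[g]$ for $g\in W^{s,2}(\R^n)$, and we abbreviate $\|g\|_1=\|g\|_{L^1(\R^n)}$. If $\psi$ has compact support in a ball $B$, then
\begin{equation}\label{eq.split}
\cE_a(g,\psi)=\cE_a(g,\psi;B)+2\int_B\psi(x)\int_{\R^n\setminus B}\frac{g(x)-g(y)}{|x-y|^{n+2s}}a(x,y)\,dy\,dx.
\end{equation}
The size of a function on a ball, including its tail, is measured by
\[
T(g;B_r(z))=r^{2s}\int_{\R^n}\frac{|g(y)|}{(r+|y-z|)^{n+2s}}\,dy.
\]
Comparing the weights gives
\begin{equation}\label{eq.T}
T(g;B_r(z))\le r^{-n}\|g\|_1,\qquad
T(g;B_\rho(y))\le c(r/\rho)^nT(g;B_r(z))\quad\text{if }B_\rho(y)\subset B_r(z).
\end{equation}

We first cut off the solution. Replacing $u$ by $u\chi_{B_1}$ adds to $f$ the function
\[
x\mapsto2\int_{\R^n\setminus B_1}\frac{u(y)A(x,y)}{|x-y|^{n+2s}}\,dy,
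\]
which is bounded in $B_{3/4}$ by $c\|u\|_{L^1_{2s}(\R^n)}$. For all the results above we may therefore assume, and we do from now on, that
\begin{equation}\label{eq.loc}
\begin{gathered}
u=0\text{ outside }\Omega\cap B_1,\qquad f=0\text{ outside }\Omega\cap B_{3/4},\\
\cE_A(u,\psi)=\int f\psi\quad\text{for all }\psi\in X_0(\Omega\cap B_{3/4}).
\end{gathered}
\end{equation}
Then $\|u\|_1$ is comparable to $\|u\|_{L^1_{2s}(\R^n)}$.

For a ball $B$ and a coefficient $a$ as in \eqref{cond.kernel}, let $\cH_a(B)$ be the linear space of solutions of the homogeneous problem in $B$. That is, $h\in\cH_a(B)$ if $h\in W^{s,2}_{\rm loc}(B)\cap L^1_{2s}(\R^n)$, $h=0$ a.e.\ in $B\setminus\Omega$, and $\cE_a(h,\psi)=0$ for all $\psi\in X_0(\Omega\cap B)$ with compact support in $B$.

The next two lemmas are classical. The first is De Giorgi's local bound, compare \cite{DKP16,KMS15}. The second is the trace inequality of Adams \cite{Ada71}.

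\begin{lemma}\label{lem.bdd}
Let $\Omega$ be any open set. If $h\in\cH_a(B_r(z))$, then
\[
\|h\|_{L^\infty(B_{r/2}(z))}+r^{s-n/2}[h]_{B_{r/2}(z)}\le c(n,s,\Lambda)\,T(h;B_r(z)).
\]
\end{lemma}

\begin{lemma}\label{lem.adams}
Let $1<q<p<\infty$, $0<\beta<n/q$ and $m=p(n/q-\beta)$. If a finite Borel measure $\mu$ satisfies $\mu(B_\rho(z))\le c_0\rho^m$ for all balls, then $\|I_\beta g\|_{L^p(\mu)}\le c(n,p,q,\beta,c_0)\|g\|_{L^q(\R^n)}$.
\end{lemma}

Let $\gamma\in(0,s]$ and $r_0\in(0,1/4]$. We say that a coefficient $a$ has \emph{decay of order $\gamma$ below the scale $r_0$} if there is $c_0$ such that
\begin{equation}\label{eq.decay}
\|h/d^\gamma\|_{L^\infty(\Omega\cap B_{r/8}(x))}\le c_0\,(r+d(x))^{-\gamma}\,T(h;B_r(x))
\end{equation}
for all $x\in\Omega\cap B_{1/2}$, $r\le r_0$ and $h\in\cH_a(B_r(x))$. Given $x$ and $r_0$, we write
\[
r_k=8^{-k}r_0,\qquad B^k=B_{r_k}(x)\qquad(k\ge-1).
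\]
Summing a geometric series under the integral sign shows that
\begin{equation}\label{eq.riesz}
\sum_{k\ge-1}r_k^{\beta-n}\int_{B^k}|f|\le c\,I_\beta|f|(x)\qquad\text{for }0<\beta<n.
\end{equation}
The following lemma turns approximation at every scale into a pointwise bound.

\begin{lemma}\label{lem.sum}
Let $a$ satisfy \eqref{eq.decay} and let $x\in\Omega\cap B_{1/2}$. Let $v_{-1}=0$ and $v_k\in\cH_a(B^{k+1})\cap L^1(\R^n)$ for $k\ge0$, and put
\[
e_k=(r_k+d(x))^{-\gamma}r_k^{-n}\|u-v_k\|_1\qquad(k\ge-1).
\]
Then, with $c=c(n,c_0)$,
\begin{equation}\label{eq.sum}
\fint_{B^{m+2}}|u-v_k|\le c\,(r_m+d(x))^\gamma\sum_{j=k}^me_j\qquad\text{for }-1\le k\le m.
\end{equation}
In particular, $|u(x)|\le c\,d^\gamma(x)\sum_{j\ge-1}e_j$ if $x$ is a Lebesgue point of $u$.
\end{lemma}

\begin{proof}
For $j\ge0$ we have $v_j-v_{j-1}\in\cH_a(B^{j+1})$, and \eqref{eq.T} gives
\begin{equation}\label{eq.diff}
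(r_{j+1}+d(x))^{-\gamma}\,T(v_j-v_{j-1};B^{j+1})\le c(e_{j-1}+e_j).
\end{equation}
By \eqref{eq.decay}, $|v_j-v_{j-1}|\le c(e_{j-1}+e_j)d^\gamma$ a.e.\ in $B^{j+2}$. Now write $u-v_k=(u-v_m)+\sum_{j=k+1}^m(v_j-v_{j-1})$ and average over $B^{m+2}$, where $d\le r_m+d(x)$. This proves \eqref{eq.sum}. For the last claim, take $k=-1$ and let $m\to\infty$.
\end{proof}

\section{Comparison estimates}\label{sec.comp}
The first comparison removes the right-hand side, by the usual truncation argument.

\begin{lemma}\label{lem.comp}
For every ball $B_r(x)\subset B_{3/4}$ there is $h\in\cH_A(B_r(x))$ such that
\[
\|u-h\|_1\le c(n,s,\Lambda)\,r^{2s}\int_{B_r(x)}|f|.
\]
\end{lemma}

\begin{proof}
By the Lax--Milgram theorem there is $w\in X_0(\Omega\cap B_r(x))$ with $\cE_A(w,\psi)=\int f\psi$ for all $\psi$ in this space. Then $h=u-w\in\cH_A(B_r(x))$ by \eqref{eq.loc}. Let $F=\int_{B_r(x)}|f|$. Testing with $w_t=\max\{-t,\min\{w,t\}\}$ gives
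\[
t^2\,|\{|w|>t\}|^{\frac{n-2s}n}\le c[w_t]^2\le c\,\cE_A(w,w_t)\le c\,tF .
\]
Hence $\|w\|_1\le c\int_0^\infty\min\{r^n,(F/t)^{\frac n{n-2s}}\}\,dt\le c\,r^{2s}F$.
\end{proof}

The second comparison is with the barrier
\[
\phi_0(x)=|x|^{-n}(|x|^2-1)_+^s,
\]
taken from \cite[Lemma 2.6 and Appendix A]{RS14}. It is the Kelvin transform $g^*(x)=|x|^{2s-n}g(x/|x|^2)$ of $g=(1-|x|^2)_+^s$. Recall that $(-\Delta)^sg$ is a positive constant in $B_1$, see \cite{Get61}, and that $(-\Delta)^sg^*(x)=|x|^{-n-2s}((-\Delta)^sg)(x/|x|^2)$. Thus there is $\kappa=\kappa(n,s)>0$ such that
\begin{equation}\label{eq.barrier}
\cE_1(\phi_0,\psi)=\kappa\int|x|^{-n-2s}\psi(x)\,dx
\end{equation}
for smooth $\psi$ with compact support in $\{|x|>1\}$. Since $t_+^s\in W^{s,2}_{\rm loc}(\R)$, we have $\phi_0\in W^{s,2}_{\rm loc}(\R^n)$. By mollification, \eqref{eq.barrier} extends to all $\psi\in W^{s,2}(\R^n)$ with compact support in $\{|x|>1\}$. We also note that
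\begin{equation}\label{eq.barrier2}
0\le\phi_0(x)\le(1-|x|^{-2})_+^s\le\min\{1,\,2(|x|-1)_+^s\}.
\end{equation}

\begin{lemma}\label{lem.barrier}
There are $R=R(n,s)\ge2$ and $c_1=c_1(n,s,\Lambda)$ with the following property. For each $\theta\in(0,1/2]$ there is $\delta=\delta(n,s,\Lambda,\theta)>0$ such that, if $\Omega$ is an open set and
\[
\Omega\cap B_R\subset\{x_n>-\theta\},\qquad\fint_{B_R\times B_R}|A-(A)_{B_R\times B_R}|\le\delta,
\]
then $T(h;B_\theta)\le c_1\theta^s\,T(h;B_{2R})$ for all $h\in\cH_A(B_{2R})$.
\end{lemma}

\begin{proof}
In this proof $c$ does not depend on $\theta$.

\emph{Step 1: the barrier.} Let $\xi=(0,\dots,0,-1-2\theta)$ and $\phi=\phi_0(\cdot-\xi)$. If $x_n\ge-\theta$, then
\[
|x-\xi|^2=|x|^2+(1+2\theta)(2x_n+1+2\theta)\ge|x|^2+1+2\theta.
\]
So the closure of $\Omega\cap B_1$ lies in $\{1<|x-\xi|\le3\}$, and
\begin{equation}\label{eq.phi}
\phi\ge(R+2)^{-n}\ \text{ in }\Omega\cap(B_R\setminus B_1),\qquad\phi(x)\le c(\theta+|x|)^s\ \text{ in }\R^n,
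\end{equation}
the second bound by \eqref{eq.barrier2}. For $0\le\psi\in X_0(\Omega\cap B_1)$, we deduce from \eqref{eq.split}, \eqref{eq.barrier} and $0\le\phi\le1$ that
\begin{equation}\label{eq.super}
\cE_1(\phi,\psi;B_R)\ge\left(3^{-n-2s}\kappa-c(n,s)R^{-2s}\right)\|\psi\|_1\ge\kappa'\|\psi\|_1,
\end{equation}
where $\kappa'=3^{-n-2s}\kappa/2$ and $R=R(n,s)$ is now fixed large enough.

\emph{Step 2: the comparison.} We may assume $T(h;B_{2R})=1$. Then $|h|\le c$ in $B_R$ by Lemma \ref{lem.bdd}. By \eqref{eq.phi}, for $M=M(n,s,\Lambda)$ large we have $h\le M\phi$ a.e.\ in $B_R\setminus(\Omega\cap B_1)$. Therefore
\[
\psi=(h-M\phi)_+\chi_{B_R}\in X_0(\Omega\cap B_1).
\]
Since $\cE_A(h,\psi)=0$, the identity \eqref{eq.split} gives $\cE_A(h,\psi;B_R)\le c\|\psi\|_1$, with $c$ independent of $M$. Put $\bar A=(A)_{B_R\times B_R}$ and
\[
\varepsilon^2=\int_{B_R}\int_{B_R}|A-\bar A|^2\,\Gamma\,dx\,dy,\qquad\Gamma(x,y)=\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{n+2s}}.
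\]
By \eqref{eq.super} and the Cauchy--Schwarz inequality,
\begin{align*}
\Lambda^{-1}[\psi]_{B_R}^2&\le\cE_A(h-M\phi,\psi;B_R)\\
&=\cE_A(h,\psi;B_R)-M\bar A\,\cE_1(\phi,\psi;B_R)-M\cE_{A-\bar A}(\phi,\psi;B_R)\\
&\le(c-M\kappa'/\Lambda)\|\psi\|_1+M\varepsilon[\psi]_{B_R}.
\end{align*}
We fix $M$ so large that also $c-M\kappa'/\Lambda\le0$. As $\psi$ vanishes on $B_R\setminus B_1$, we obtain $\|\psi\|_1\le c[\psi]_{B_R}\le c\varepsilon$. The same argument applies to $-h$, so
\[
\int_{B_R}(|h|-M\phi)_+\le c\varepsilon.
\]
Together with \eqref{eq.phi}, this yields
\[
T(h;B_\theta)\le c\theta^{2s}\int_{B_R}\frac{dy}{(\theta+|y|)^{n+s}}+c\theta^{-n}\varepsilon+\theta^{2s}\int_{\R^n\setminus B_R}\frac{|h(y)|}{|y|^{n+2s}}\,dy\le c\theta^s+c\theta^{-n}\varepsilon.
\]

\emph{Step 3: the choice of $\delta$.} The function $\Gamma\in L^1(B_R\times B_R)$ depends only on $n,s,\theta$. For every $t>0$,
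\[
\varepsilon^2\le\Lambda t|B_R|^2\delta+\Lambda^2\int_{B_R}\int_{B_R}\Gamma\chi_{\{\Gamma>t\}}\,dx\,dy.
\]
Taking first $t$ large and then $\delta$ small gives $\varepsilon\le\theta^{n+s}$, and the lemma follows.
\end{proof}

\section{The case of discontinuous coefficients}\label{sec.disc}
\subsection{Localized problems}
Iterating Lemma \ref{lem.barrier} gives decay of any order less than $s$.

\begin{lemma}\label{lem.decay}
For each $\gamma\in(0,s)$ there is $\delta=\delta(n,s,\Lambda,\gamma)>0$ such that every $(\delta,\rho_0)$-vanishing $A$ satisfies \eqref{eq.decay} with $c_0=c_0(n,s,\Lambda,\gamma)$ and $r_0=r_0(n,s,\Lambda,\gamma,\rho_0,\Omega)$.
\end{lemma}

\begin{proof}
Since $\gamma<s$, we can fix $\theta\in(0,1/2]$ such that $c_1\theta^s\le\tau^\gamma$, where $\tau=\theta/(2R)$. Let $\delta$ be given by Lemma \ref{lem.barrier}. As $\partial\Omega$ is $C^1$, there is $r_0\le\min\{\rho_0,1/4\}$ such that
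\[
\Omega\cap B_\rho(z)\subset\{y:(y-z)\cdot\nu_z>-\tau\rho\}\qquad\text{for }z\in\partial\Omega\cap B_{3/4},\ \rho\le r_0,
\]
where $\nu_z$ is the inner unit normal. For such $z$ and $\rho$, a rigid motion and a dilation taking $B_\rho(z)$ to $B_{2R}$ put us in the setting of Lemma \ref{lem.barrier}. Hence
\begin{equation}\label{eq.step}
T(h;B_{\tau\rho}(z))\le\tau^\gamma\,T(h;B_\rho(z))\qquad\text{for }h\in\cH_A(B_\rho(z)).
\end{equation}

Let $x,r,h$ be as in \eqref{eq.decay}, and let $y\in\Omega\cap B_{r/8}(x)$ be a Lebesgue point of $h$. If $d(y)\ge r/8$, then $r+d(x)\le10\,d(y)$, and Lemma \ref{lem.bdd} gives the required bound at $y$. Otherwise let $z\in\partial\Omega$ be a point nearest to $y$. Then $B_{4d(y)}(z)\subset B_{r/2}(z)\subset B_r(x)$ and $d(x)\le r$. Using Lemma \ref{lem.bdd}, then \eqref{eq.step} repeatedly, and \eqref{eq.T}, we find
\[
|h(y)|\le c\,T(h;B_{4d(y)}(z))\le c\left(\frac{d(y)}r\right)^\gamma T(h;B_{r/2}(z))\le c\left(\frac{d(y)}{r+d(x)}\right)^\gamma T(h;B_r(x)).\qedhere
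\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.vmo}}
Let $\gamma\in(0,s)$, and take $\delta$ and $r_0$ from Lemma \ref{lem.decay}. At a Lebesgue point $x\in\Omega\cap B_{1/2}$ of $u$, we apply Lemma \ref{lem.sum} with $a=A$, where $v_k$ is the function given by Lemma \ref{lem.comp} on the ball $B^k$. Then
\[
e_{-1}\le c\|u\|_1,\qquad e_k\le c\,r_k^{2s-\gamma-n}\int_{B^k}|f|\quad(k\ge0).
\]
In view of \eqref{eq.riesz}, this proves the pointwise estimate \eqref{eq.pointwise}.

Now choose
\[
p=\frac{nq}{n-sq},\qquad\gamma=s-\frac sp,\qquad\beta=2s-\gamma=s+\frac sp.
\]
Then $\delta$ depends only on $n,s,\Lambda,q$. Moreover $1<q<p$ and $p(n/q-\beta)=n-s$. Let $\mu$ be the measure with density $d^{-s}\chi_{\Omega\cap B_{1/2}}$. Since $\partial\Omega$ is locally a Lipschitz graph,
\[
|\{d\le t\}\cap B_{1/2}\cap B_\rho(z)|\le c\,t\rho^{n-1}\qquad\text{for all }z\in\R^n\text{ and }0<t\le\rho.
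\]
Splitting $B_\rho(z)$ into the set $\{d>\rho\}$ and the layers $\{2^{-i-1}\rho<d\le2^{-i}\rho\}$, we get
\[
\mu(B_\rho(z))\le c\rho^{n-s}\sum_{i\ge0}2^{-i(1-s)}\le c\rho^{n-s}.
\]
So Lemma \ref{lem.adams} applies. As $(\gamma-s)p=-s$, the estimate \eqref{eq.pointwise} gives
\[
\|u/d^s\|_{L^p(\Omega\cap B_{1/2})}\le c\,\big\|\,\|u\|_1+I_\beta|f|\,\big\|_{L^p(\mu)}\le c\left(\|u\|_1+\|f\|_{L^q(\R^n)}\right).
\]
This proves Theorem \ref{thm.vmo}.\qed

\section{The case of continuous coefficients}\label{sec.cont}
In this section $A$ is Dini continuous, and we use Lemma \ref{lem.sum} with $a=1$, $\gamma=s$ and $r_0=1/4$. We replace $\omega(t)$ by $\min\{\omega(t),\Lambda\}$ for $t<1/2$ and by $\Lambda$ for $t\ge1/2$. Then
\[
|A(y,z)-A(x,x)|\le\omega(\max\{|y-x|,|z-x|\})\qquad\text{for }x\in B_{1/2}\text{ and }y,z\in\R^n.
\]
As in \cite{BKK24}, put $\omega_G(r)=r^s\int_r^\infty\omega(t)t^{-1-s}\,dt$. By monotonicity and Fubini's theorem,
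\begin{equation}\label{eq.omega}
\sum_{i\ge0}2^{-is}\omega(2^ir)\le c\,\omega_G(r)\le c,\qquad
\sum_{k\ge0}\omega_G(r_k)\le c\int_0^\infty\frac{\omega(t)\min\{t,1\}^s}{t^{1+s}}\,dt<\infty.
\end{equation}

Like \cite{BKK24}, we rely here on the following theorem of Ros-Oton and Serra for constant coefficients; see \cite{RS17} and \cite[Proposition 2.7.8]{FR24}. Suppose that $v\in W^{s,2}(\R^n)\cap L^\infty(\R^n)$ is a weak solution of $(-\Delta)^sv=g$ in $\Omega\cap B_1$, with $v=0$ in $B_1\setminus\Omega$. Then
\begin{equation}\label{eq.RS}
\|v/d^s\|_{C^\alpha(\overline\Omega\cap B_{1/2})}\le c\left(\|v\|_{L^\infty(\R^n)}+\|g\|_{L^\infty(\Omega\cap B_1)}\right).
\end{equation}
The constant depends only on $n,s,\alpha$ and the local $C^{1,\alpha}$ character of $\partial\Omega$, so it stays bounded when $\Omega$ is magnified.

\subsection{Localized problems}
Throughout this subsection, $x\in\Omega\cap B_{1/2}$ and $r\le1/4$. We first rescale \eqref{eq.RS}.

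\begin{lemma}\label{lem.const}
If $h\in\cH_1(B_r(x))$, then
\[
\|h/d^s\|_{L^\infty(\Omega\cap B_{r/8}(x))}+r^\alpha[h/d^s]_{C^\alpha(\Omega\cap B_{r/8}(x))}\le c\,(r+d(x))^{-s}\,T(h;B_r(x)).
\]
In particular, $a=1$ satisfies \eqref{eq.decay} with $\gamma=s$ and $r_0=1/4$.
\end{lemma}

\begin{proof}
Assume $T(h;B_r(x))=1$, so that $|h|\le c$ in $B_{r/2}(x)$. If $d(x)<r$, take a cut-off function $\eta\in C_c^\infty(B_{r/2}(x))$ equal to $1$ on $B_{3r/8}(x)$. Then $|\eta h|\le c$ in $\R^n$ and $|(-\Delta)^s(\eta h)|\le cr^{-2s}$ in $\Omega\cap B_{r/4}(x)$. The claim is \eqref{eq.RS} rescaled to $B_{r/4}(x)$.

If $d(x)\ge r$, then $h$ is $s$-harmonic in $B_r(x)$, and the Poisson formula for $B_{r/4}(x)$ gives $|\nabla h|\le c/r$ in $B_{r/8}(x)$. The claim follows because $d$ is $1$-Lipschitz and $d\ge(r+d(x))/4$ on that ball.
\end{proof}

Next we freeze the coefficient. Let $N(g;r)=\sup_{\rho\ge r}(\rho+d(x))^{-s}\fint_{B_\rho(x)}|g|$.

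\begin{lemma}\label{lem.freeze}
There is $v\in\cH_1(B_{r/8}(x))$ such that
\[
(r+d(x))^{-s}r^{-n}\|u-v\|_1\le c\,r^{s-n}\int_{B_r(x)}|f|+c\,\omega_G(r)N(u;r).
\]
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{lem.comp} and put $H=(r+d(x))^sN(h;r)$. Then $\fint_{B_{2^ir}(x)}|h|\le2^{is}H$ for $i\ge0$, whence $T(h;B_r(x))\le cH$. Let $w\in X_0(\Omega\cap B_{r/8}(x))$ satisfy $\cE_1(w,\psi)=\cE_1(h,\psi)$ for all $\psi$ in this space. Then $v=h-w\in\cH_1(B_{r/8}(x))$.

We use $\cE_A(h,w)=0$, the identity \eqref{eq.split} on $B=B_{r/2}(x)$, Lemma \ref{lem.bdd} and \eqref{eq.omega} to get
\begin{align*}
A(x,x)[w]^2=\cE_{A(x,x)-A}(h,w)
&\le\omega(r)[h]_B[w]+c\|w\|_1\int_{\R^n\setminus B}\frac{\omega(|y-x|)(H+|h(y)|)}{|y-x|^{n+2s}}\,dy\\
&\le c\,\omega_G(r)H\left(r^{n/2-s}[w]+r^{-2s}\|w\|_1\right).
\end{align*}
The Sobolev inequality gives $\|w\|_1\le cr^{n/2+s}[w]$, so $r^{-n}\|w\|_1\le c\,\omega_G(r)H$. It remains to add the bound for $\|u-h\|_1$ from Lemma \ref{lem.comp}, which also shows that $N(h;r)\le N(u;r)+cr^{s-n}\int_{B_r(x)}|f|$.
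\end{proof}

For $k\ge0$, let $v_k=v_k^x$ be given by Lemma \ref{lem.freeze} with $r=r_k$. Let $v_{-1}=0$, and define $e_k=e_k(x)$ as in Lemma \ref{lem.sum}. We write $P(x)=\|u\|_1+I_s|f|(x)$.

\begin{lemma}\label{lem.dini}
We have $\sum_{k\ge-1}e_k\le cP(x)$, and
\[
e_k\le c\,r_k^{s-n}\int_{B^k}|f|+c\,\omega_G(r_k)P(x)\qquad\text{for }k\ge0.
\]
\end{lemma}

\begin{proof}
Let $S_k=e_{-1}+\dots+e_k$. We claim that $N(u;r_k)\le cS_{k-1}$ for $k\ge0$. Indeed, radii $\rho\ge r_1$ contribute at most $ce_{-1}$. Any other radius $\rho\ge r_k$ lies in $[r_{m+3},r_{m+2})$ for some $-1\le m\le k-3$, and contributes at most $cS_m$ by \eqref{eq.sum} for $u-v_{-1}$. Lemma \ref{lem.freeze} therefore gives
\begin{equation}\label{eq.gronwall}
S_k-S_{k-1}=e_k\le c\,r_k^{s-n}\int_{B^k}|f|+c\,\omega_G(r_k)S_{k-1}.
\end{equation}
By induction and \eqref{eq.riesz}, $S_k\le cP(x)\prod_{j\ge0}(1+c\,\omega_G(r_j))$. The product is finite by \eqref{eq.omega}. Inserting this bound into \eqref{eq.gronwall} gives the second assertion.
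\end{proof}

\subsection{Proof of Theorem \ref{thm.cont}}
Write $Q=u/d^s$. Lemmas \ref{lem.sum} and \ref{lem.dini} give
\begin{equation}\label{eq.Q}
|Q(x)|\le cP(x)\qquad\text{for a.e. }x\in\Omega\cap B_{1/2}.
\end{equation}
Since $|x|^{s-n}\in L^{\frac n{n-s},\infty}(\R^n)$, we have $I_s|f|\le c\|f\|_{L^{n/s,1}}$. This proves (i).

In cases (ii) and (iii) we have $\omega_G(r)\le cr^\alpha$, because $\alpha<s$. By Lemma \ref{lem.dini},
\begin{equation}\label{eq.F}
e_j(x)\le c\,r_j^\sigma F_j(x),\qquad F_j(x)=r_j^{s-\sigma-n}\int_{B_{r_j}(x)}|f|+r_j^{\alpha-\sigma}P(x)\qquad(j\ge-1).
\end{equation}
Let $x\ne y$ be Lebesgue points of $u$ in $\Omega\cap B_{1/2}$, and let $k\ge-1$ be the smallest index with $r_{k+3}\le|x-y|$. Then $|x-y|\le r_k$, and $|x-y|<r_{k+2}$ if $k\ge0$. We split
\[
Q(x)-Q(y)=\frac{u-v_k^x}{d^s}(x)+\left(\frac{v_k^x}{d^s}(x)-\frac{v_k^x}{d^s}(y)\right)+\frac{v_k^x-v_k^y}{d^s}(y)+\frac{v_k^y-u}{d^s}(y).
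\]
Letting $m\to\infty$ in \eqref{eq.sum}, we bound the first and last terms by $c\sum_{j\ge k}(e_j(x)+e_j(y))$. The two middle terms vanish if $k=-1$, so let $k\ge0$. Applying Lemma \ref{lem.const} and \eqref{eq.diff} to each $v_j^x-v_{j-1}^x$, we bound the second term by
\[
c\sum_{j=0}^k(r_k/r_j)^\alpha\,(e_{j-1}(x)+e_j(x)).
\]
Finally, $v_k^x-v_k^y\in\cH_1(B_{r_{k+2}}(y))$, and $r_k+d(x)$ is comparable to $r_k+d(y)$. So Lemma \ref{lem.const} and \eqref{eq.T} bound the third term by $c(e_k(x)+e_k(y))$. With \eqref{eq.F} and $\lambda=\min\{\sigma,\alpha-\sigma\}>0$, we arrive at
\begin{equation}\label{eq.twopoint}
\frac{|Q(x)-Q(y)|}{|x-y|^\sigma}\le c\,(G_k(x)+G_k(y)),\qquad G_k=\sum_{j\ge-1}8^{-\lambda|j-k|}F_j.
\end{equation}

In case (iii), $\int_{B_r(x)}|f|\le cr^{n-s+\sigma}\|f\|_Z$ and $I_s|f|\le c\|f\|_{L^{n/s,1}}\le c\|f\|_Z$. Hence $P$, $F_j$ and $G_k$ are all bounded by $c(\|u\|_1+\|f\|_Z)$, and (iii) follows from \eqref{eq.Q} and \eqref{eq.twopoint}.

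In case (ii), let $p=\frac{nq}{n-(s-\sigma)q}$. On $B_{1/2}$ we have $I_s|f|\le cI_{s-\sigma}|f|$, so \eqref{eq.riesz} gives
\[
P+\sum_kG_k\le c\sum_jF_j\le c\left(\|u\|_1+I_{s-\sigma}|f|\right).
\]
The integral of $|x-y|^{-n}$ over $\{y:r_{k+3}\le|x-y|\le r_k\}$ does not depend on $k$. Thus \eqref{eq.Q} and \eqref{eq.twopoint} yield
\[
\|Q\|_{W^{\sigma,p}(\Omega\cap B_{1/2})}^p\le c\int_{\Omega\cap B_{1/2}}\Big(P^p+\sum_kG_k^p\Big)\le c\int_{B_{1/2}}\left(\|u\|_1+I_{s-\sigma}|f|\right)^p.
\]
Lemma \ref{lem.adams}, with $\beta=s-\sigma$ and $\mu$ the Lebesgue measure on $B_{1/2}$, completes the proof.\qed

\appendix
\section{Proofs of the classical lemmas}
The following standard arguments are included so that the paper is self-contained.

\begin{proof}[Proof of Lemma \ref{lem.bdd}]
We may assume $B_r(z)=B_1$ and $T(h;B_1)=1$. It suffices to estimate $h_+$. Let $\ell\ge0$, $w=(h-\ell)_+$ and $1/2\le t<t'\le7/8$. Choose $\eta\in C_c^\infty(B_{(t+t')/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_t$ and $|\nabla\eta|\le4/(t'-t)$. Since $w=0$ in $B_1\setminus\Omega$, we may test the equation with $\eta^2w$. The pointwise inequality
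\[
(h(x)-h(y))\big((\eta^2w)(x)-(\eta^2w)(y)\big)\ge\big((\eta w)(x)-(\eta w)(y)\big)^2-w(x)w(y)(\eta(x)-\eta(y))^2
\]
then gives
\begin{equation}\label{eq.cacc}
\|w\|_{L^{2^*}(B_t)}^2+[w]_{B_t}^2\le c\iint\frac{w(x)w(y)(\eta(x)-\eta(y))^2}{|x-y|^{n+2s}}\,dx\,dy\le\frac c{(t'-t)^{n+2}}\int_{B_{t'}}(w^2+w).
\end{equation}
In the last step we used the gradient bound on $B_{t'}\times B_{t'}$, and $T(w;B_1)\le1$ on its complement.

First take $\ell=0$ and put $J(t)=\|h_+\|^2_{L^{2^*}(B_t)}$. Interpolating $L^2$ between $L^1$ and $L^{2^*}$ and using Young's inequality, we get $J(t)\le\frac12J(t')+c(t'-t)^{-b}$ with $b=b(n,s)$. The absorption lemma \cite[Lemma 6.1]{Giu03} gives $J(3/4)\le c$. Then \eqref{eq.cacc} gives $[h_+]_{B_{1/2}}\le c$.

Next let $M\ge1$, $\ell_j=M(1-2^{-j})$, $t_j=\frac12+2^{-j-2}$ and $Y_j=M^{-2}\int_{B_{t_j}}(h-\ell_j)_+^2$. For $w=(h-\ell_{j+1})_+$ we have
\[
|B_{t_j}\cap\{w>0\}|\le4^{j+1}Y_j,\qquad\int_{B_{t_j}}(w^2+w)\le2^{j+2}M^2Y_j.
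\]
H\"older's inequality and \eqref{eq.cacc} give $Y_{j+1}\le c^{j+1}Y_j^{1+2s/n}$. Since $Y_0\le cM^{-2}$, we have $Y_j\to0$ for $M=M(n,s,\Lambda)$ large. Hence $h\le M$ a.e.\ in $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.adams}]
Let $g\ge0$ and $t>0$. Let $\nu$ be the restriction of $\mu$ to $E=\{I_\beta g>t\}$. Then $t\mu(E)\le\int g\,I_\beta\nu\le\|g\|_{L^q}\|I_\beta\nu\|_{L^{q'}}$, where
\[
I_\beta\nu(y)=(n-\beta)\int_0^\infty\nu(B_\rho(y))\,\rho^{\beta-n}\,\frac{d\rho}\rho.
\]
The function $y\mapsto\nu(B_\rho(y))$ is bounded by $\min\{c_0\rho^m,\mu(E)\}$ and has integral $|B_\rho|\,\mu(E)$. Since $p>q$, Minkowski's inequality gives
\[
\|I_\beta\nu\|_{L^{q'}}\le c\,\mu(E)^{1/q'}\int_0^\infty\min\{\rho^m,\mu(E)\}^{1/q}\rho^{-m/p}\,\frac{d\rho}\rho\le c\,\mu(E)^{1-1/p}.
\]
Thus $I_\beta$ is of weak type $(q,p)$. The same holds for all nearby pairs on the line $m/p=n/q-\beta$, so the Marcinkiewicz interpolation theorem gives the strong type estimate.
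\end{proof}

\end{document}
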